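\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newenvironment{enui}{\begin{enumerate}[(i)]}{\end{enumerate}}
\newtheorem{thm}{Theorem}
\newtheorem*{Thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Pb}{Problem}
\newtheorem*{Q}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\caps}{\mathcal{C}ap}
\newcommand{\nc}{\mathcal{NC}ap}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\INT}{\operatorname{int}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
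\newcommand{\om}{\omega}
\newcommand{\omst}{\omega_{\operatorname{st}}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\into}{\hookrightarrow}
\newcommand{\cc}{\widetilde c}
\renewcommand{\phi}{\varphi}

\title[Generating sets for capacities: a short proof]{A short proof that generating sets for symplectic capacities are large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem of K.~Cieliebak, H.~Hofer, J.~Latschev, and F.~Schlenk asks for a minimal set of symplectic capacities from which all others can be built. D.~Joksimovi\'c and F.~Ziltener proved that a differential form category containing a certain family of pairs of shells carries as many (normalized) capacities as there are subsets of $\R$, and that continuum many functions cannot countably Borel-generate them.

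We give a short proof of this theorem in its original generality. The volume enclosed by a single hypersurface shows that a shell cannot be embedded into another one with a rescaling factor slightly less than 1. For factors at least 1 it is enough to compare volumes. This replaces the homological and combinatorial parts of the original proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{The problems and a special case of the main result}\label{subsec:problems}
We begin with the category of all symplectic manifolds of dimension $2n$, and turn to the general setting in Section \ref{sec:main}. A \emph{generalized capacity} assigns to each such manifold a number in $[0,\infty]$ that does not decrease under symplectic embeddings and scales linearly with the symplectic form. It is \emph{normalized} iff its value on the unit ball and on the unit cylinder is $\pi$.

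Suppose that $f:[0,\infty]^\ell\to[0,\infty]$ is nondecreasing in each variable and positively 1-homogeneous. Inserting $\ell$ generalized capacities into $f$ yields another one. A set $\G$ of generalized capacities is \emph{CHLS generating} iff every generalized capacity is the pointwise limit of a sequence of such combinations of members of $\G$. The acronym refers to K.~Cieliebak, H.~Hofer, J.~Latschev, and F.~Schlenk, who raised the following two issues.

\begin{Pb}[\cite{CHLS}, Problem 5] Exhibit a CHLS generating set that is minimal.
\end{Pb}

\begin{Q}[compare \cite{CHLS}, Problems 1 and 2] Which capacities measure embeddings of, or embeddings into, one fixed symplectic manifold?
\end{Q}

D.~Joksimovi\'c and F.~Ziltener \cite{JZ} approached both by counting capacities. Their main theorem contains the following statement.

\begin{Thm}[number of symplectic capacities] For $n\geq2$ the normalized capacities on the category of all symplectic manifolds of dimension $2n$ are as numerous as the subsets of $\R$.
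\end{Thm}

They deduced that generating sets, in a suitable sense, are larger than the continuum, and that almost no normalized capacity comes from a fixed manifold.

The purpose of this article is to give a short proof of the full result, \cite[Theorem 17]{JZ}, which is Theorem \ref{thm:main} below. We use no result of \cite{JZ}. The geometric tools are Stokes' Theorem and the Jordan--Brouwer Separation Theorem, which we combine in the way K.~Zehmisch and F.~Ziltener did in \cite{ZZ}. For normalization we quote spherical nonsqueezing, as the original proof does. Subsection \ref{subsec:related} specifies what we take from earlier work and which steps disappear.

\subsection{Organization of this article}
Section \ref{sec:main} contains the main result, its applications, and the idea of the proof. In Section \ref{sec:caps} we reduce the first two parts of the result to a nonembedding statement, which is established in Section \ref{sec:pairs}. The third part is proved in Section \ref{sec:gen}. Appendix \ref{sec:count} supplies the count of isomorphism classes that is needed for the upper bounds. Appendix \ref{sec:compl} treats two complements, on which the main proof does not depend.

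\section{Main result and applications}\label{sec:main}
\subsection{Cardinalities of the sets of capacities and of generated functions}
We adopt the setting of \cite{JZ} and work in ZFC. We write $\beth_1:=2^{\aleph_0}$ and $\beth_2:=2^{\beth_1}$, so that $\beth_1^{\aleph_0}=\beth_1$ and $\beth_1^{\beth_1}=\beth_2$. Manifolds are smooth, Hausdorff, and second countable. They may have boundary and several components.

Let $\Omega^{m,k}$ be the category of $m$-manifolds equipped with a $k$-form. A morphism $(M,\om)\into(M',\om')$ is a smooth embedding $\phi$ satisfying $\phi^*\om'=\om$, with no condition on the boundaries. An \emph{$(m,k)$-form category} is a subcategory $\CC$ of $\Omega^{m,k}$ that contains, along with each object $(M,\om)$, all objects $(M,\la\om)$ with $\la\in(0,\infty)$ and all isomorphisms starting at $(M,\om)$. To avoid proper classes, one uses the set $\OO_0$ of those objects of $\CC$ whose underlying set is contained in $\beth_1$. Each object of $\CC$ has an isomorphic copy in $\OO_0$.

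By $B$ and $Z$ we mean the open unit ball and the open unit cylinder $B^2\times\R^{2n-2}$ in $(\R^{2n},\omst)$.

\begin{defi}[capacities] A \emph{generalized capacity} on $\CC$ is a map $c:\OO_0\to[0,\infty]$ that does not decrease along $\CC$-morphisms and satisfies $c(M,\la\om)=\la\,c(M,\om)$ for all $\la\in(0,\infty)$. Such a map is constant on isomorphism classes, so we may evaluate it on any object of $\CC$. If $B$ and $Z$ are objects of $\CC$ and $c(B)=c(Z)=\pi$, then $c$ is called \emph{normalized}. The generalized capacities form the set $\caps(\CC)$, and the normalized ones the subset $\nc(\CC)$.
\end{defi}

\begin{xpl}[embedding capacities]\label{xpl:emb} Each object $M=(M,\om)$ of $\Omega^{m,k}$ determines the generalized capacities
\begin{align*}
c_M(M',\om')&:=\sup\big\{\la>0\,\big|\,\exists\,(M,\la\om)\into(M',\om')\big\},\\
c^M(M',\om')&:=\inf\big\{\la>0\,\big|\,\exists\,(M',\om')\into(M,\la\om)\big\},
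\end{align*}
where $\sup\emptyset:=0$ and $\inf\emptyset:=\infty$. Capacities of these forms are called \emph{domain-} and \emph{target-representable}. They are monotone under all morphisms of $\Omega^{m,k}$, not only under those of $\CC$. If $M$ is an object of $\CC$, then $c_M(M)\geq1$. Note also that the supremum of any set of generalized capacities is a generalized capacity.
\end{xpl}

\begin{defi}[countable Borel-generation] Let $S$ be a set, $X$ a topological space, and $\G\sub X^S$. For $\G_0\sub\G$ let $\ev_{\G_0}:S\to X^{\G_0}$ be the map $s\mapsto(g(s))_{g\in\G_0}$. The set $\langle\G\rangle$ \emph{countably Borel-generated} by $\G$ consists of the maps $f\circ\ev_{\G_0}$, where $\G_0\sub\G$ is countable and $f:X^{\G_0}\to X$ is Borel-measurable for the product topology.
\end{defi}

A subset $K$ of a finite-dimensional real vector space is \emph{strictly starshaped around 0} iff $[0,1)K\sub\INT K$. For a form $\Omega$ on a vector space $V$ we set $\Omega^{\oplus n}:=\sum_{i=1}^n\pr_i^*\Omega$, where $\pr_i:V^n\to V$ are the projections.

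\begin{thm}[cardinalities, {\cite[Theorem 17]{JZ}}]\label{thm:main}\leavevmode
\begin{enui}
\item\label{main:caps} Let $k,n\geq2$ be integers with $k$ even, $V$ a real vector space of dimension $k$, and $\Omega$ a nonzero skewsymmetric $k$-linear form on $V$. Let $K\sub V^n$ be a nonempty compact submanifold with boundary, strictly starshaped around 0, and let $1<r<\sqrt[kn]2$. Equip
\[M_a:=(r+a)K\setminus\INT K,\qquad W_a:=M_a\sqcup M_{-a}\]
with the form $\Omega^{\oplus n}$. If a $(kn,k)$-form category $\CC$ contains $W_a$ for every $a\in(0,r-1)$, then $|\caps(\CC)|=\beth_2$.
\item\label{main:ncaps} In the situation of \eqref{main:caps} suppose that $(V^n,\Omega^{\oplus n})=(\R^{2n},\omst)$, that $K$ is the closed unit ball, and that $\CC$ also contains $B$ and $Z$. Then $|\nc(\CC)|=\beth_2$.
\item\label{main:gen} Let $S$ be a set, $X$ a separable metrizable space, and $\G\sub X^S$. If $|\G|\leq\beth_1$, then $|\langle\G\rangle|\leq\beth_1$.
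\end{enui}
\end{thm}

\subsection{Generating sets and representability}
The two applications given in \cite{JZ} follow at once.

\begin{cor}[{\cite[Corollaries 18 and 20]{JZ}}] In the situation of Theorem \ref{thm:main}\eqref{main:caps} there is no $\G\sub[0,\infty]^{\OO_0}$ with $|\G|\leq\beth_1$ and $\caps(\CC)\sub\langle\G\rangle$. In the situation of \eqref{main:ncaps} the same holds for $\nc(\CC)$, and at most $\beth_1$ of the $\beth_2$ normalized capacities are domain- or target-representable.
\end{cor}
\begin{proof} The assertions about $\G$ follow from Theorem \ref{thm:main}, as $\beth_1<\beth_2$. The capacities $c_M$ and $c^M$ depend only on the isomorphism class of $M$, and by Lemma \ref{le:count} in the appendix there are at most $\beth_1$ classes.
\end{proof}

A few more lines remove two assumptions that are made in \cite{JZ}. One is the upper bound on $r$. The other is the measurability of the combining functions in \cite[Remark 19]{JZ}.

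\begin{prop}[complements]\label{prop:compl}\leavevmode
\begin{enui}
\item\label{compl:r} Parts \eqref{main:caps} and \eqref{main:ncaps} of Theorem \ref{thm:main} hold for every $r>1$.
\item\label{compl:CHLS} If $|\caps(\CC)|=\beth_2$, then every CHLS generating set for $\CC$ has cardinality greater than $\beth_1$.
\end{enui}
\end{prop}

\subsection{Idea of proof}
Normalize volume so that the hole $\INT K$ of the shells has volume 1. For $a,b$ close to 0 the shells $M_a,M_b$ then have volume less than 1. Under a morphism $(M_a,\la\om)\into(M_b,\om)$ the image of $\bd K$ encloses a region of volume $\la^n$. This region either contains the hole of $M_b$ or lies in $M_b$. So $\la$ is either at least 1 or bounded away from 1.

For $\la\geq1$ volume is the only obstruction we need. The two shells of $W_a$ do not fit into one shell of $W_b$, so they go to different ones. The larger shells then give $a\leq b$, and the smaller ones give $-a\leq-b$. It follows that a set $A$ of small positive parameters can be read off from the capacity $\sup_{a\in A}c_{W_a}$.

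\subsection{Relation to earlier work}\label{subsec:related}
The objects $W_a$, the capacities $\sup_{a\in A}c_{W_a}$, and their normalization by means of $c_B$ and spherical nonsqueezing are due to Joksimovi\'c and Ziltener. In \cite[Section 3]{JZ} they also describe informally how round shells obstruct embeddings. The computation of the enclosed volume is the classical invariance of helicity, see \cite{AK}. For symplectic embeddings of round spheres and shells, the alternative ``contains the hole or lies in the shell'' appears in the proofs of \cite[Theorems 1.1 and 1.2]{ZZ}, where it yields discontinuous capacities. The example in the second of these theorems is attributed there to J.~Latschev. Lemma \ref{le:gap} and its variant in Appendix \ref{sec:compl} carry that argument over to general $K$ and $k$.

Our observation is that this alternative, applied to one shell at a time, leaves nothing but a comparison of volumes. In particular, we never need to know how the two images lie relative to each other. The proof in \cite{JZ} instead partitions all boundary components of source and target according to the components of the complement of the image. It determines the shape of this partition with collars and a Mayer--Vietoris sequence (Lemma 47), proves a signed helicity inequality for each block, using an approximation where boundaries touch (Lemma 49), and analyzes the resulting systems of inequalities (Proposition 44). None of these steps occurs here. The later articles \cite{GZ1,GZ2} of Y.~Guggisberg and F.~Ziltener build on the same partitions, and we know of no other proof of Theorem \ref{thm:main}.

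The counting arguments are standard. The one in Section \ref{sec:gen} is a condensed form of the one in \cite{JZ}. In Appendix \ref{sec:count} we count atlases, which avoids Whitney's Embedding Theorem.

The partition method also gives an intermediate criterion for abstract families of manifolds, \cite[Theorem 43]{JZ}, which we neither need nor reprove. The result on differentiable generation, \cite[Theorem 25]{JZ}, has a separate short proof there and is not discussed here.

\section{Proof of Theorem \ref{thm:main}(\ref{main:caps},\ref{main:ncaps}) (number of capacities)}\label{sec:caps}
Let $k,n,V,\Omega,K,r$ be as in Theorem \ref{thm:main}\eqref{main:caps}. We abbreviate $m:=kn$ and $\om:=\Omega^{\oplus n}$. Since $k$ is even,
\[\om^n:=\om\wedge\cdots\wedge\om=n!\,\pr_1^*\Omega\wedge\cdots\wedge\pr_n^*\Omega\]
is a constant volume form on $V^n$. As $0\in\INT K$, we may normalize the Lebesgue measure $\Vol$ on $V^n$ by $\Vol(K)=1$. An embedding $\phi$ with $\phi^*\om=\la\om$, $\la>0$, multiplies $\Vol$ by $\la^n$. The function
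\[v(a):=\Vol(M_a)=(r+a)^m-1,\qquad|a|<r-1,\]
is continuous and strictly increasing, and $0<v(0)<1$. We may therefore fix $\eps\in(0,r-1)$ such that
\begin{equation}\label{eq:eps}v(\eps)<2v(-\eps),\qquad\theta:=\sqrt[n]{v(\eps)}<1.\end{equation}

\begin{prop}[nonembedding for pairs of shells]\label{prop:pairs} Let $a,b\in(0,\eps)$ and $\la>\theta$. If there is a morphism $(W_a,\la\om)\into(W_b,\om)$, then $a=b$.
\end{prop}

The proof is given in Section \ref{sec:pairs}. For part \eqref{main:ncaps} of the theorem we also need the following result of J.~Swoboda and F.~Ziltener.

\begin{thm}[spherical nonsqueezing, {\cite[Corollary 5]{SZ}}]\label{thm:SZ} If $n\geq2$, then no open neighbourhood of the unit sphere in $\R^{2n}$ embeds symplectically into $Z$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:caps},\ref{main:ncaps})] A generalized capacity is a function of the isomorphism class. Hence Lemma \ref{le:count} gives $|\caps(\CC)|\leq\beth_1^{\beth_1}=\beth_2$. This is the upper bound in both parts.

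\textbf{\eqref{main:caps}:} To each subset $A\sub(0,\eps)$ we assign the generalized capacity
\[c_A:=\sup_{a\in A}c_{W_a}.\]
Let $b\in(0,\eps)$. If $b\in A$, then $c_A(W_b)\geq1$. If $b\notin A$, then $c_A(W_b)\leq\theta<1$ by Proposition \ref{prop:pairs}. Thus $c_A$ determines $A$. Since $(0,\eps)$ has $\beth_2$ subsets, \eqref{main:caps} follows.

\textbf{\eqref{main:ncaps}:} Now $K=\overline B$, and we consider the generalized capacities
\[\cc_A:=\pi\max\{c_B,c_A\}.\]
Let $b\in(0,\eps)$. The ball is connected and has volume 1, while each component of $W_b$ has volume less than $\theta^n$. Hence $c_B(W_b)\leq\theta$. It follows that $\cc_A(W_b)\geq\pi$ iff $b\in A$, so $\cc_A$ also determines $A$.

It remains to see that $\cc_A$ is normalized. Suppose that an open set $U\sub\R^{2n}$ contains the sphere of radius $\rho$ around 0, and that $\phi:(U,\la\omst)\into Z$ is a morphism. Then $x\mapsto\phi(\rho x)/(\rho\sqrt\la)$ embeds a neighbourhood of the unit sphere symplectically into the cylinder of radius $1/(\rho\sqrt\la)$. Theorem \ref{thm:SZ} therefore implies
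\begin{equation}\label{eq:rho}\la<\rho^{-2}.\end{equation}
For $U=B$ and for $U=\INT M_a$ we may take $\rho$ arbitrarily close to 1. Hence $c_B(Z)\leq1$ and $c_{W_a}(Z)\leq1$ for all $a\in A$. Since $B\sub Z$, Example \ref{xpl:emb} yields
\[\pi\leq\cc_A(B)\leq\cc_A(Z)\leq\pi.\]
Thus $\cc_A\in\nc(\CC)$, and \eqref{main:ncaps} follows.
\end{proof}

\section{Proof of Proposition \ref{prop:pairs} (nonembedding for pairs of shells)}\label{sec:pairs}
The proposition rests on the following lemma.

\begin{lemma}[gap for the rescaling factor]\label{le:gap} Let $a,b\in(-\eps,\eps)$ and $\la>0$. If there is a morphism $\phi:(M_a,\la\om)\into(M_b,\om)$, then $\la\geq1$ or $\la\leq\theta$.
\end{lemma}

Its proof uses a classical theorem and an elementary remark.

\begin{thm}[Jordan--Brouwer, see {\cite[Chapter 2, \S5]{GP}}]\label{thm:JB} For $m\geq2$ every nonempty compact connected smooth hypersurface without boundary in $\R^m$ is the boundary of a compact $m$-dimensional submanifold of $\R^m$.
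\end{thm}

\begin{rmk}[connectedness]\label{rmk:conn} Since $K$ is compact and strictly starshaped, each ray from 0 meets $\bd K$ exactly once. Radial projection is thus a continuous bijection from the compact set $\bd K$ to a sphere, hence a homeomorphism. Consequently $\bd K$ and $M_a=[1,r+a]\,\bd K$ are connected. The set $\INT K$ is starshaped and therefore connected, too.
\end{rmk}

\begin{proof}[Proof of Lemma \ref{le:gap}] By Theorem \ref{thm:JB} and Remark \ref{rmk:conn} there is a compact $m$-dimensional submanifold $D\sub V^n$ with $\bd D=\phi(\bd K)$.

We first compute its volume. Let $\alpha$ be a primitive of $\om$ on $V^n$. Then $\beta:=\alpha\wedge\om^{n-1}$ is a primitive of $\om^n$. The form $\gamma:=\phi^*\alpha-\la\alpha$ on $M_a$ is closed. Since $n\geq2$, the form
\[\phi^*\beta-\la^n\beta=\la^{n-1}\gamma\wedge\om^{n-1}=\la^{n-1}d\big(\alpha\wedge\gamma\wedge\om^{n-2}\big)\]
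is exact. As $\bd K$ is connected, $\phi:\bd K\to\bd D$ either preserves or reverses orientation. Stokes' Theorem now gives
\[\int_D\om^n=\pm\int_{\bd K}\phi^*\beta=\pm\la^n\int_{\bd K}\beta=\pm\la^n\int_K\om^n.\]
Taking absolute values, we obtain $\Vol(D)=\la^n$.

Next we locate $D$. A connected set that misses $M_b$ also misses $\bd D$, so it is contained in $D$ or disjoint from $D$. This applies to the ray $[1,\infty)x$ for every $x\notin(r+b)K$. As $D$ is bounded, it follows that $D\sub(r+b)K$. It also applies to $\INT K$. If $\INT K\sub D$, then $\la^n\geq1$. Otherwise $D\sub M_b$, and hence $\la^n\leq v(b)<\theta^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}] Being connected, each of $M_a,M_{-a}$ is mapped into one of $M_b,M_{-b}$. Since $\la>\theta$, Lemma \ref{le:gap} shows that $\la\geq1$. So the morphism does not decrease volume. By \eqref{eq:eps} we have
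\[v(a)+v(-a)>2v(-\eps)>v(\eps)>v(\pm b).\]
Hence the two images, which are disjoint, lie in different components of $W_b$. The component receiving $M_a$ has volume at most $v(b)$, so $a\leq b$. The shell that is sent into $M_{-b}$ has volume at least $v(-a)$, so $-a\leq-b$. Therefore $a=b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(\ref{main:gen}) (number of generated functions)}\label{sec:gen}
\begin{proof}[Proof of Theorem \ref{thm:main}(\ref{main:gen})] The set $\G$ has at most $\beth_1^{\aleph_0}=\beth_1$ countable subsets. It therefore suffices to fix one of them, $\G_0$, and to show that there are at most $\beth_1$ Borel-measurable maps from $Y:=X^{\G_0}$ to $X$.

Both $X$ and $Y$ are second countable. In particular, the topology $\B_0$ of $Y$ has at most $\beth_1$ elements. For each countable ordinal $\xi>0$ let $\B_\xi$ consist of the countable unions of members of $\bigcup_{\eta<\xi}\B_\eta$ and of the complements of these unions. By transfinite induction $|\B_\xi|\leq\beth_1$. Countably many countable ordinals have a countable strict upper bound, so $\bigcup_\xi\B_\xi$ is a $\sigma$-algebra. Thus $Y$ has at most $\aleph_1\cdot\beth_1=\beth_1$ Borel sets.

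A countable base of $X$ separates points. Hence a Borel-measurable map $Y\to X$ is determined by the preimages of the basic sets, that is, by a sequence of Borel sets. There are at most $\beth_1^{\aleph_0}=\beth_1$ such sequences.
\end{proof}

\appendix

\section{Cardinality of the set of isomorphism classes}\label{sec:count}
\begin{lemma}[number of isomorphism classes]\label{le:count} The objects of $\Omega^{m,k}$ fall into at most $\beth_1$ isomorphism classes.
\end{lemma}
\begin{proof} The closed half-space $H\sub\R^m$ has at most $\beth_1$ open subsets, and a continuous real function on one of them is determined by its values at rational points. So there are at most $\beth_1$ such functions altogether.

Given $(M,\om)$, choose an atlas $(\psi_i:U_i\to H)_{i\in\N}$, allowing empty charts. List the components of all transition maps $\psi_j\circ\psi_i^{-1}$ and the coefficients of all forms $(\psi_i)_*\om$, each with its domain. There are at most $\beth_1^{\aleph_0}=\beth_1$ possible lists. If $(M',\om')$ with an atlas $(\psi'_i)$ produces the same list, then the maps $(\psi_i')^{-1}\circ\psi_i$ patch together to an isomorphism $(M,\om)\to(M',\om')$.
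\end{proof}

\section{Proof of Proposition \ref{prop:compl} (complements)}\label{sec:compl}
Here we use a supplement to Theorem \ref{thm:JB}, also found in \cite[Chapter 2, \S5]{GP}. A point off the hypersurface lies in the enclosed region iff the hypersurface has mod 2 winding number 1 around it.

\begin{proof}[Proof of Proposition \ref{prop:compl}] \textbf{\eqref{compl:r}:} Let $r>1$. Since $0<v(0)<r^m$, we can choose $\eps\in(0,r-1)$ such that, with $\rho:=r-\eps$,
\[v(\eps)<2v(-\eps),\qquad\theta:=\sqrt[n]{v(\eps)/\rho^m}<1.\]
This replaces \eqref{eq:eps}. We check that Lemma \ref{le:gap} remains true. For $u\in[1,\rho]$ let $D_u$ be the compact region bounded by $\phi(u\,\bd K)$. The proof of the lemma, applied to $u\,\bd K$, shows that $\Vol(D_u)=\la^nu^m$, and that either $\INT K\sub D_u$ or $D_u\sub M_b$. The first case occurs iff $0\in D_u$. This condition does not depend on $u$, because the maps $\bd K\ni x\mapsto\phi(ux)$ are homotopic in $V^n\setminus\{0\}$ and so have the same mod 2 winding number around 0. In the first case $u=1$ gives $\la\geq1$. In the second case $u=\rho$ gives $\la\leq\theta$.

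Proposition \ref{prop:pairs} and Theorem \ref{thm:main}\eqref{main:caps} now follow as before. For part \eqref{main:ncaps} we use $\cc_A:=\pi\max\{c_B,\rho^2c_A\}$. This capacity is normalized by \eqref{eq:rho}, since $\INT M_a$ contains the sphere of radius $\rho$. For $b\in(0,\eps)$ we have $c_B(W_b)\leq\sqrt[n]{v(\eps)}=\rho^2\theta$. Hence $\cc_A(W_b)\geq\pi\rho^2$ iff $b\in A$, and so $\cc_A$ determines $A$.

\textbf{\eqref{compl:CHLS}:} Let $f:[0,\infty]^\ell\to[0,\infty]$ be monotone and homogeneous. Partition $[0,\infty]^\ell$ into the $3^\ell$ products of the sets $\{0\}$, $(0,\infty)$, and $\{\infty\}$. Let $T$ be one of them, $x\in T$, and $t>1$. The set $\{y\in T\,|\,t^{-1}x\leq y\leq tx\}$ is a neighbourhood of $x$ in $T$, and on it we have $t^{-1}f(x)\leq f(y)\leq tf(x)$. Thus $f|T$ is continuous.\footnote{For the open cone this is well known, see e.g.~\cite{BNS}.} As each $T$ is separable, there are at most $\beth_1$ such functions $f$. A set of at most $\beth_1$ capacities therefore has at most $\beth_1$ finite combinations. Sequences of these have at most $\beth_1^{\aleph_0}=\beth_1$ pointwise limits, which is fewer than $\beth_2$.
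\end{proof}

\end{document}
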